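# When do matrix orthogonal Laurent polynomials have a matrix τ-function?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ariznabarreta and Mañas wrote the matrix orthogonal Laurent polynomials on the unit circle as ordered products of $n$ quotients of Miwa-shifted quasi-norms. They were unable to reduce this product to a single quotient, as one can in the scalar case. We compute the exact obstruction. For their full hierarchy, a single quotient exists in some degree $n\ge2$ if and only if the measure is diagonal up to a permutation of its columns. For the scalar flows alone and a positive measure, it exists if and only if the measure is congruent to a diagonal one. We also treat indefinite measures, where atoms produce noncommutative examples.

## 1. Setting and results

Let $\mu$ be a complex $m\times m$ matrix Borel measure on the unit circle $\mathbb T$. Write $M_m=\mathbb C^{m\times m}$, with matrix units $E_{ab}$, and put
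$$\Lambda=\mathbb C[u,u^{-1}],\qquad \mu(F)=\int F\,d\mu,\qquad c_k=\mu(u^k),\qquad T_n=(c_{i-j})_{0\le i,j<n},\qquad \Delta_n(\mu)=\det T_n .$$
Throughout, $\mu$ is *quasi-definite*: $\Delta_n(\mu)\neq0$ for all $n$. The monic Szegő polynomial $P_n$ of degree $n$ and the quasi-norm $h_n$ are defined by
$$\mu(P_nu^{-j})=0\quad(0\le j<n),\qquad h_n=\mu(P_nu^{-n}).$$
Thus $h_n$ is a Schur complement, and $\det h_n=\Delta_{n+1}/\Delta_n$.

Up to normalization, transposes and adjoints, the four families of Laurent polynomials in [AM] come from the $P_n$ of $\mu$, of $\mu^{\top}$, and of their images under $u\mapsto u^{-1}$. The conditions on $\mu$ in our theorems are invariant under these operations, so we treat only $P_n$.

The *full hierarchy* of [AM] is the deformation
$$d\mu_t=\exp\Big(\sum_{k\ne0}t^L_ku^k\Big)\,d\mu\,\exp\Big(\sum_{k\ne0}t^R_ku^k\Big),$$
where $t^L_k,t^R_k$ are diagonal matrices. The *total flows*, studied by Cafasso [C], are $d\mu_t=\exp(\sum_{k\neq0}t_ku^k)\,d\mu$ with scalar $t_k$.

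In either case we work in the ring $R$ of formal power series in the times, where a time with index $k$ has weight $|k|$. The Miwa shift $t\mapsto t-[x]$ subtracts $x^k/k$ from $t_k$, or from each diagonal entry of $t_k^L$, for every $k>0$. It multiplies $\mu_t$ by $1-xu$. Put $p_n(x,t)=x^nP_n(1/x,t)$.

### Previous results

The final theorem of [AM, §3.3] is the formula
$$p_n(x,t)=\big(h_{n-1}(t-[x])\,h_{n-1}(t)^{-1}\big)\cdots\big(h_0(t-[x])\,h_0(t)^{-1}\big).\tag{1}$$
For $m=1$ it collapses to Sato's formula with $\tau=\Delta_n(\mu_t)$; see [AFM].

**Definition.** A *matrix τ-function in degree $n$* is an element $\tau\in GL_m(R)$ such that
$$p_n(x,t)=\tau(t-[x])\,\tau(t)^{-1}.\tag{2}$$
No convergence and no particular form of $\tau$ are assumed.

The authors of [AM] report that their search for a matrix τ-theory was unsuccessful and that (1) is as far as they got. The closest other results that I know are these.

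- Christoffel formulas for matrix polynomial perturbations on the real line were obtained in [AAGMM]. Sato formulas for general non-Abelian Toda hierarchies were given in [AGMM]. They use "τ-ratio matrix functions", which are again ordered products.
- Adler, van Moerbeke and Vanhaecke [AvMV] express individual *entries* through a family of scalar determinants indexed by multi-indices. Arrays of such scalar functions are also called τ-functions of multicomponent hierarchies [TZ]. These formulas use a different Miwa shift for each component and are not of the form (2).
- It is commonly remarked that noncommutative hierarchies have no direct analogue of the τ-function; see [DM].
- Reducibility of positive weights on the line can be detected from the whole sequence of orthogonal polynomials [TiZ]; see also [KR].

I know of no earlier characterization of the measures for which (2) is solvable.

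### New results

**Theorem 1 (the obstruction).** For either set of flows, a matrix τ-function in degree $n$ exists if and only if $[P_n(z,t),P_n(w,t)]=0$ identically in $z,w,t$.

**Theorem 2 (the full hierarchy).** For every quasi-definite $\mu$, the following are equivalent for the full hierarchy.

1. A matrix τ-function exists in some degree $n\ge2$.
2. A matrix τ-function exists in every degree.
3. $\mu=\operatorname{diag}(\mu_1,\dots,\mu_m)\,\Pi$ for scalar measures $\mu_a$ and a permutation matrix $\Pi$.

Requiring (2) only along the total flows is a much weaker condition. Call a measure *commutative* if its values lie in $\mathcal AC$, where $\mathcal A\subset M_m$ is a commutative unital algebra and $C\in GL_m(\mathbb C)$. Write $d\mu=w\,d\sigma$ with $\sigma=\sum_{a,b}|\mu_{ab}|$.

**Theorem 3 (the total flows).** A commutative $\mu$ has a matrix τ-function for the total flows in every degree. Conversely, suppose $\mu$ has one in a single degree $n\ge2$, and that at least one of the following holds:

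- **(P)** $\mu$ is positive, that is, its values are positive semidefinite;
- **(D)** $\sigma(\{\det w\ne0\}\setminus Z)>0$ for every finite set $Z$;
- **(L)** $n>m^3$.

Then the restriction of $\mu$ to the complement of some finite set is commutative. In case (P), moreover,
$$\mu=C\operatorname{diag}(\mu_1,\dots,\mu_m)\,C^*$$
for a constant invertible matrix $C$.

In particular, **if $\mu$ is positive or has no atoms, then (1) can be replaced by a single quotient in all degrees along the total flows exactly when $\mu$ is commutative.** For example, the positive weight
$$\begin{pmatrix}2+\cos\theta&\sin\theta\\ \sin\theta&2-\cos\theta\end{pmatrix}$$
has no matrix τ-function in any degree $n\ge 2$.

Section 7 shows that the finite exceptional set cannot be removed. Section 8 gives a complement valid for all measures: formula (1) extends to matrix Miwa parameters, and the one scalar function $\Delta_n$ then yields every entry of $P_n$.

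The idea behind Theorems 2 and 3 is the following. The truncated moment sequences of the measures $f\mu$, $f\in\Lambda$, form a linear space that contains many point masses. At a sum of $n$ invertible point masses, the orthogonal polynomial of degree $n$ is scalar. Expanding the commutator in Theorem 1 to second order at such a point gives commutation relations for $\mu$ itself.

## 2. Proof of Theorem 1

Write $p(x)=p_n(x,t)$, $p^y(x)=p_n(x,t-[y])$ and $r(x)=p_{n+1}(x,t)p(x)^{-1}$. Note that $p(0)=r(0)=I$.

We begin with the usual Christoffel argument. The polynomial
$$(1-yu)P_n(u,t-[y])+yP_{n+1}(u,t)$$
has degree at most $n$ and is $\mu_t$-orthogonal to $u^{-j}$ for $0\le j<n$. Hence it equals $XP_n(u,t)$ for some matrix $X$ independent of $u$. Putting $u=1/x$ gives
$$(x-y)p^y(x)=\big(xX-y\,r(x)\big)p(x).$$
Setting $x=y$ shows that $X=r(y)$. Therefore
$$p^y(x)=\Gamma(x,y)p(x),\qquad \Gamma(x,y)=\frac{x\,r(y)-y\,r(x)}{x-y}.$$
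The power series $\Gamma$ is symmetric in $x,y$, and it is invertible because $\Gamma(0,0)=I$. We obtain the identity
$$p^y(x)\,p(y)-p^x(y)\,p(x)=\Gamma(x,y)\,[p(x),p(y)].\tag{3}$$

If (2) holds, both products on the left of (3) equal $\tau(t-[x]-[y])\tau(t)^{-1}$. So the commutator vanishes.

Conversely, suppose the commutator vanishes. After a weight-preserving linear change of variables, the Miwa shift affects only one sequence of times $t_+=(t_1,t_2,\dots)$. Call the other times $t'$. Define
$$G_N=p_n\big(x_N,\,t-[x_1]-\dots-[x_{N-1}]\big)\cdots p_n\big(x_2,\,t-[x_1]\big)\,p_n(x_1,t)\,\Big|_{t_+=0}.$$
By (3), $G_N$ is invariant under adjacent transpositions of the $x_i$, so it is symmetric. Also $G_N|_{x_N=0}=G_{N-1}$.

The power sums freely generate the complex algebra of symmetric functions. Hence there is a unique $\tau\in M_m(R)$ with
$$\tau(-[x_1]-\dots-[x_N],\,t')=G_N\qquad\text{for all }N.$$
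Its constant term is $I$, so it is invertible. The relation between $G_{N+1}$ and $G_N$ says that (2) holds after the substitution $t_+=-[x_1]-\dots-[x_N]$, for every $N$. By algebraic independence of the power sums, (2) holds identically. ∎

## 3. Reduction to point masses

Fix $n\ge2$. Regard $s=(s_0,\dots,s_{2n-1})\in M_m^{2n}$ as the functional $s(\sum F_ku^k)=\sum F_ks_k$ on polynomials of degree less than $2n$. Let $H(s)=(s_{i+j})_{0\le i,j<n}$. When $H(s)$ is invertible, let $P_s$ be the monic polynomial of degree $n$ with $s(P_su^j)=0$ for $0\le j<n$.

A measure $\nu$ determines the element $s_k=\nu(u^k)$, which we also denote by $\nu$. Then $P_s$ is the $n$-th Szegő polynomial of $u^{n-1}\nu$. For $x\in\mathbb C^*$ and $X\in M_m$, the *point mass* $X\delta_x$ is the element $(x^kX)_k$.

Call a linear subspace $V\subset M_m^{2n}$ *abelian* if $P_s$ has commuting coefficients for every $s\in V$ with $H(s)$ invertible. We use the subspaces
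$$V(\mu)=\{f\mu: f\in\Lambda\},\qquad V_L(\mu)=\{F\mu: F\in M_m(\Lambda)\text{ diagonal}\}.$$

**Lemma 4.** If a matrix τ-function exists in degree $n$ for the total flows, then $V(\mu)$ is abelian. If it exists for the full hierarchy, then $V_L(\mu G)$ is abelian for every diagonal $G\in M_m(\Lambda)$.

*Proof.* By Cramer's rule,
$$\Phi(\nu)=\Delta_n(\nu)^3\,[P_n(z;\nu),P_n(w;\nu)]$$
extends to a polynomial in $z,w$ and finitely many moments of $\nu$. It vanishes identically in $z,w$ exactly when $\Delta_n(\nu)=0$ or the coefficients of $P_n(\cdot\,;\nu)$ commute. This condition is preserved by $\nu\mapsto C\nu C'$ for constant invertible $C,C'$, since that operation conjugates $P_n$ by $C$.

By Theorem 1, $\Phi(\mu_t)=0$. For the total flows substitute
$$t_k=-\frac1k\sum_{i=1}^Nx_i^k,\qquad t_{-k}=-\frac1k\sum_{i=1}^Ny_i^k\qquad(k>0).$$
This gives $\Phi(f\mu)=0$ for $f=\prod_i(1-x_iu)(1-y_i/u)$. It is a polynomial identity in the $x_i,y_i$, so it holds for all complex values. Nonzero multiples of these $f$ are dense in the span of $u^{-N},\dots,u^N$. Thus $\Phi(f\mu)=0$ for all $f\in\Lambda$.

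For the full hierarchy, make this substitution independently in each diagonal entry on each side. It gives $\Phi(F\mu G)=0$ for all diagonal $F,G\in M_m(\Lambda)$. ∎

**Lemma 5.** Let $V$ be abelian and contain $X_1\delta_{x_1},\dots,X_n\delta_{x_n}$, where the $x_i$ are distinct and the $X_i$ are invertible. Put $\omega=\prod_i(u-x_i)$. Then for each $\theta\in V$ the matrices
$$\theta\Big(\frac{\omega^2}{u-x_i}\Big)X_i^{-1},\qquad i=1,\dots,n,$$
commute with one another.

*Proof.* Let $s=\sum_i X_i\delta_{x_i}+\varepsilon\theta$. At $\varepsilon=0$, the matrix $H(s)$ is $\operatorname{diag}(X_1,\dots,X_n)$ multiplied on both sides by invertible block Vandermonde matrices. So it is invertible, and $P_s=\omega I$.

Write $P_s=\omega I+\varepsilon Q+O(\varepsilon^2)$. Then
$$0=[P_s(z),P_s(w)]=\varepsilon^2[Q(z),Q(w)]+O(\varepsilon^3),$$
so the values of $Q$ commute. The coefficient of $\varepsilon$ in $s\big(P_s\,\omega/(u-x_i)\big)=0$ gives
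$$\omega'(x_i)\,Q(x_i)X_i+\theta\big(\omega^2/(u-x_i)\big)=0.$$
The matrices in the statement are therefore scalar multiples of the $Q(x_i)$. ∎

Call $W\in M_m(\Lambda)$ *nonsingular* if $\det W\not\equiv0$.

**Lemma 6.** Let $V$ be abelian. Let $\mathcal U\subset M_m(\Lambda)$ be a complex linear space containing a nonsingular element $W_0$. Suppose $W(x)\delta_x\in V$ for all $W\in\mathcal U$ and $x\in\mathbb C^*$.

(a) Let $X_1\delta_{x_1},X_2\delta_{x_2},Y\delta_y,M\delta_\zeta\in V$, with four distinct points and $X_1,X_2$ invertible. Then the two matrices
$$\Big(\frac{Y}{y-x_i}+\frac{M}{\zeta-x_i}\Big)X_i^{-1},\qquad i=1,2,\tag{4}$$
commute.

(b) If $Y=W_0(y)$ is invertible, then all the matrices $W(x)Y^{-1}$, with $W\in\mathcal U$ and $x\in\mathbb C^*$, commute.

*Proof.* (a) Choose further distinct points $x_3,\dots,x_n$ at which $W_0$ is invertible, and put $X_i=W_0(x_i)$ there. Apply Lemma 5 to $\theta=\omega(y)^{-2}Y\delta_y+\omega(\zeta)^{-2}M\delta_\zeta$.

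(b) Let $W,W'\in\mathcal U$ be nonsingular. Apply (a) with $M=0$, $X_1=W(x_1)$ and $X_2=W'(x_2)$, for generic $x_1,x_2$. Then $YX_1^{-1}$ and $YX_2^{-1}$ commute, hence so do their inverses $W(x_1)Y^{-1}$ and $W'(x_2)Y^{-1}$. By continuity this holds for all $x_1,x_2$.

Every $W\in\mathcal U$ is a difference $(W+cW_0)-cW_0$ of nonsingular elements, so the general case follows by bilinearity. ∎

## 4. Finding the point masses

Let $K=\mathbb C(u)$, and define the $\Lambda$-modules
$$\mathcal R=\{Q\in M_m(\Lambda):\ \operatorname{tr}(Q\,d\mu)\text{ is the zero measure}\},$$
$$\mathcal W=\{W\in M_m(\Lambda):\ \operatorname{tr}(QW)=0\text{ for all }Q\in\mathcal R\}.$$
So $\mathcal W$ consists of the Laurent polynomial matrices that satisfy every $\Lambda$-linear relation among the entries of $\mu$. For a $K$-subspace $G\subset K^m$, let $\mathcal WG$ be the $K$-span of all $Wg$ with $W\in\mathcal W$ and $g\in G$.

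**Lemma 7.**

(a) $V(\mu)$ contains $W(x)\delta_x$ for all $W\in\mathcal W$ and $x\in\mathbb C^*$. It also contains $\mu(\{\zeta\})\delta_\zeta$ for all $\zeta\in\mathbb T$.

(b) There are a nonzero $q\in\Lambda$, elements $W_1,\dots,W_d\in\mathcal W$ and scalar measures $\nu_i\ll\sigma$ such that
$$q\,d\mu=\sum_{i=1}^dW_i\,d\nu_i.\tag{5}$$

(c) $\dim_K\mathcal WG\ge\dim_KG$ for every $K$-subspace $G\subset K^m$.

*Proof.* (a) A linear form $s\mapsto\sum_k\operatorname{tr}(Q_ks_k)$ vanishes on $V(\mu)$ exactly when $Q=\sum_kQ_ku^k$ lies in $\mathcal R$. Its value on $X\delta_x$ is $\operatorname{tr}(Q(x)X)$. For $Q\in\mathcal R$, this is zero on each of the stated point masses.

(b) The spaces $K\mathcal R$ and $K\mathcal W$ are mutual annihilators for the trace form on $M_m(K)$. Choose a basis $W_1,\dots,W_d\in\mathcal W$ of $K\mathcal W$. Choose $Q_i\in M_m(\Lambda)$ and a nonzero $q_1\in\Lambda$ with $\operatorname{tr}(Q_iW_j)=q_1\delta_{ij}$.

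Each matrix $q_1E_{ba}-\sum_i(W_i)_{ab}Q_i$ annihilates $\mathcal W$. After multiplication by a common nonzero $q_2\in\Lambda$, these matrices therefore lie in $\mathcal R$. This is (5), with $q=q_1q_2$ and $d\nu_i=q_2\operatorname{tr}(Q_i\,d\mu)$.

(c) Let the columns $g_1,\dots,g_\alpha$ be a basis of $G$. Let the rows $f_1,\dots,f_\beta$ be a basis of the annihilator of $\mathcal WG$. Clear denominators and absorb $q$ into the $f_i$. By (5), $f_i\,d\mu\,g_j=0$.

After multiplying by powers of $u$, we may assume that the $f_i$ are polynomials in $u$ and the $g_j$ are polynomials in $u^{-1}$, all of degree at most $e$. The invertible matrix $T_N$ represents the pairing $\int f\,d\mu\,g$ between rows of degree less than $N$ in $u$ and columns of degree less than $N$ in $u^{-1}$.

The vectors $u^kf_i$ and $u^{-k}g_j$, for $0\le k<N-e$, span mutually orthogonal subspaces of dimensions $\beta(N-e)$ and $\alpha(N-e)$. Hence $(\alpha+\beta)(N-e)\le mN$ for all $N>e$. This gives $\alpha\le m-\beta=\dim_K\mathcal WG$. ∎

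**Lemma 8.** The module $\mathcal W$ contains a nonsingular element if (D) holds, if (P) holds, or if $V(\mu)$ is abelian and (L) holds.

*Proof.* **Case (D).** By (5), $q(x)w(x)$ is a linear combination of the $W_i(x)$ for $\sigma$-almost every $x$. Choose such an $x$ with $q(x)\det w(x)\ne0$. The same linear combination of the $W_i$ is nonsingular.

**Case (P).** We use a Hermitian version of the maximal-rank argument of Flanders [F]. Define $W^\dagger\in M_m(\Lambda)$ by $W^\dagger(u)=W(u)^*$ on $\mathbb T$, and likewise for vectors. Both $\mathcal R$ and $\mathcal W$ are stable under $\dagger$, so $\mathcal W$ is spanned by its Hermitian elements.

Choose a Hermitian $W\in\mathcal W$ of maximal rank $\rho$ over $K$. Suppose $\rho<m$, and take a nonzero $v\in\Lambda^m$ with $Wv=0$.

Suppose $v^\dagger W'v\ne0$ for some Hermitian $W'\in\mathcal W$. Choose $x\in\mathbb T$ at which this function is nonzero and $W(x)$ has rank $\rho$. On $\operatorname{im}W(x)\oplus\mathbb Cv(x)$, the form $W(x)+\varepsilon W'(x)$ has determinant $c\varepsilon+O(\varepsilon^2)$ with $c\ne0$. For small real $\varepsilon\neq0$ this contradicts maximality.

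Hence $v^\dagger\mathcal Wv=0$, and (5) gives $\int(qv)^*\,d\mu\,(qv)=0$. This is impossible, because all the $T_N$ are positive definite.

**Case (L).** For $s\in V(\mu)$ with $H(s)$ invertible, write $P_s=z^nI+\sum_{j<n}a_jz^j$ and define
$$\pi_s:\mathbb C^n\to M_m,\qquad \pi_s(\lambda)=\sum_j\lambda_ja_j.$$
Such $s$ exist, for example $s=u^{1-n}\mu$. Fix one for which $\pi_s$ has maximal rank. By maximality, the derivative of $\pi_s$ in any direction in $V(\mu)$ maps $\ker\pi_s$ into $\operatorname{im}\pi_s$.

Differentiate the orthogonality relations in the direction $W(x)\delta_x$, where $W\in\mathcal W$. This gives
$$\dot a_j=-P_s(x)W(x)\sum_ix^i\big(H(s)^{-1}\big)_{ij},$$
where the indices refer to blocks. Put $\kappa_\lambda(u)=\sum_{i,j}u^i(H(s)^{-1})_{ij}\lambda_j$. We conclude that
$$P_s(x)W(x)\kappa_\lambda(x)\in\operatorname{im}\pi_s\qquad(\lambda\in\ker\pi_s).\tag{6}$$

The $a_j$ commute, so they preserve a complete flag $F_1\subset\dots\subset F_m=\mathbb C^m$. For generic $x$, the matrix $P_s(x)^{-1}$ preserves it too. Let $G_i$ be the $K$-span of the vectors $\kappa_\lambda v$ with $\lambda\in\ker\pi_s$ and $v\in F_i$. These spaces are nested, and (6) gives $\mathcal WG_i\subset KF_i$.

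The linear map $\lambda\otimes v\mapsto\kappa_\lambda v$ is injective, because on coefficients it is $H(s)^{-1}$. Since $\dim\ker\pi_s\ge n-m^2$, the polynomial vectors of degree less than $n$ in $G_i$ form a complex space of dimension at least $i(n-m^2)$. That space has dimension at most $n\dim_KG_i$, because projection to suitable $\dim_KG_i$ coordinates is injective on $G_i$.

As $n>m^3$, we have $i(n-m^2)>n(i-1)$. Hence $\dim_KG_i\ge i$. Lemma 7(c) now forces $\dim_KG_i=i$ and $\mathcal WG_i=KF_i$.

Put $G_0=F_0=0$. For each $i$, some $W\in\mathcal W$ induces a nonzero map $G_i/G_{i-1}\to KF_i/KF_{i-1}$. A generic complex linear combination of these elements does so for all $i$ at once. It is triangular with respect to the two flags, with nonzero diagonal entries, so it is nonsingular. ∎

## 5. Proof of Theorem 3

**Existence.** Suppose $\mu$ takes values in $\mathcal AC$. The moments of $\mu_tC^{-1}$ lie in the commutative algebra $\mathcal A\otimes R$. By the Cayley–Hamilton theorem, the inverse of an invertible block matrix with blocks in this algebra again has its blocks there. So the Schur complements $h_k(t)C^{-1}$ lie in $\mathcal A\otimes R$. They commute with one another and with their Miwa shifts. Hence (1) gives (2) with
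$$\tau(t)=\prod_{k=0}^{n-1}h_k(t)C^{-1}.\tag{7}$$

**Commutativity off a finite set.** Suppose a matrix τ-function exists in degree $n\ge2$, and (P), (D) or (L) holds. By Lemmas 4, 7(a) and 8, we may apply Lemma 6 with $V=V(\mu)$ and $\mathcal U=\mathcal W$. Part (b) shows that all values of all elements of $\mathcal W$ lie in $\mathcal AY$, for a commutative unital algebra $\mathcal A$.

Let $Z$ be the zero set of $q$ on $\mathbb T$. By (5), the measure $\mu'=\mu|_{\mathbb T\setminus Z}$ takes values in $\mathcal AY$, as claimed.

**The atoms of a positive measure.** Assume (P). The matrix $\mu'(\mathbb T)$ is positive definite, because $\int|q|^2d\mu'=\int|q|^2d\mu$ is.

A congruence $\mu\mapsto C\mu C^*$ preserves our hypotheses, maps $\mathcal W$ to $C\mathcal WC^*$, and preserves (5) with the same $q$. So we may assume $\mu'(\mathbb T)=I$. Then $I\in\mathcal AY$, which gives $\mathcal AY=\mathcal A$. The values of $\mu'$ are thus commuting Hermitian matrices. After a unitary conjugation,
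$$\mu'=\operatorname{diag}(\mu'_1,\dots,\mu'_m),$$
where the $\mu'_a$ are probability measures.

For $a\ne b$ we have $qE_{ab}\in\mathcal R$, so every $W\in\mathcal W$ is diagonal. If $\mu'_a=\mu'_b$, then $q(E_{aa}-E_{bb})\in\mathcal R$, so $W_{aa}=W_{bb}$ for every $W\in\mathcal W$.

*Claim.* Let $\zeta\in Z$ and $M=\mu(\{\zeta\})$. If $M_{ab}\ne0$, then $\mu'_a=\mu'_b$.

Take a nonsingular $W\in\mathcal W$ and put $\varphi=W_{bb}/W_{aa}$. Use (4) with $X_i=W(x_i)$ and $Y=W(y)$ at generic points. Since $Y$ and $M$ can be scaled independently, the mixed term of the commutator vanishes:
$$\frac{[YX_1^{-1},MX_2^{-1}]}{(y-x_1)(\zeta-x_2)}=\frac{[YX_2^{-1},MX_1^{-1}]}{(y-x_2)(\zeta-x_1)}.$$
The $(a,b)$ entry of the left numerator is
$$\frac{M_{ab}\,W_{aa}(y)}{W_{bb}(x_1)W_{bb}(x_2)}\,\big(\varphi(x_1)-\varphi(y)\big).$$
The entry on the right is obtained by exchanging $x_1$ and $x_2$. It follows that
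$$\frac{(\zeta-x)(\varphi(x)-\varphi(y))}{y-x}$$
is independent of $x$. So $\varphi$ has no pole on the Riemann sphere except possibly at $\zeta$.

Since $M$ is Hermitian, $M_{ba}\neq0$ as well, and the same conclusion holds for $1/\varphi$. A nonconstant rational function has a zero and a pole at different points. Therefore $\varphi$ is a constant $c$.

Now let $W'\in\mathcal W$ be arbitrary. Choose $k$ so large that no power of $u$ occurs in both $W$ and $u^kW'$. For small $\varepsilon\ne0$, the element $W+\varepsilon u^kW'$ is nonsingular, so the ratio of its $(b,b)$ and $(a,a)$ entries is also constant. Comparing powers of $u$ shows that this constant is $c$ and that $W'_{bb}=cW'_{aa}$.

By (5), $\mu'_b=c\mu'_a$. Both are probability measures, so $c=1$. This proves the claim.

By the claim, each atom at a point of $Z$ commutes with all values of $\mu'$ and with all elements of $\mathcal W$. Let $M,M'$ be the atoms at two distinct points $\zeta,\zeta'\in Z$. Apply (4) to these two atoms, with $X_i=W(x_i)$ as before. The $X_i$ commute with all the matrices involved, so
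$$\Big(\frac1{(\zeta-x_1)(\zeta'-x_2)}-\frac1{(\zeta'-x_1)(\zeta-x_2)}\Big)[M,M']=0.$$
The scalar factor is a nonzero Cauchy determinant. Hence $[M,M']=0$.

All values of $\mu$ are therefore commuting Hermitian matrices, and they are simultaneously unitarily diagonalizable. ∎

## 6. Proof of Theorem 2

If statement 3 holds, then $\mu_t\Pi^{-1}$ is diagonal for all times of the full hierarchy. Formula (7) with $C=\Pi$ then gives statement 2, which trivially implies statement 1. We prove that statement 1 implies statement 3.

**Step 1.** *If $\mu$ is quasi-definite and $V_L(\mu)$ is abelian, then $\mu=\operatorname{diag}(\mu_1,\dots,\mu_m)Y$ for a constant invertible $Y$.*

Let $\mathcal U=\sum_aE_{aa}\mathcal W$. The space $V_L(\mu)$ contains $V(\mu)$ and is stable under left multiplication by constant diagonal matrices. So it contains $W(x)\delta_x$ for all $W\in\mathcal U$ and $x\in\mathbb C^*$.

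We first find a nonsingular element of $\mathcal U$. Let $U_a$ be the $K$-span of the $a$-th rows of the elements of $\mathcal W$. For $S\subset\{1,\dots,m\}$, let $G\subset K^m$ be the annihilator of $\sum_{a\in S}U_a$. Every vector in $\mathcal WG$ has zero coordinates on $S$. By Lemma 7(c), $\dim G\le m-|S|$, so $\dim\sum_{a\in S}U_a\ge|S|$.

Rado's theorem [R] says that finitely many finite sets of vectors have linearly independent representatives if the union of any $k$ of the sets has rank at least $k$. Apply it to the sets of $a$-th rows of the basis $W_1,\dots,W_d$ from the proof of Lemma 7(b). The chosen rows form a nonsingular $W_0\in\mathcal U$.

Choose $y$ such that $Y=W_0(y)$ is invertible. By Lemma 6(b), the matrices $W(x)Y^{-1}$, $W\in\mathcal U$, commute. They include every $E_{aa}=E_{aa}W_0(y)Y^{-1}$, so they are all diagonal.

Replace $\mu$ by $\mu Y^{-1}$; this does not change the polynomials $P_s$. For all but finitely many $x$, the space $V_L(\mu)$ now contains an invertible diagonal mass at $x$. It therefore contains $D\delta_x$ for every diagonal $D$.

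Choose distinct such points $x_1,\dots,x_n,y_1,y_2$ off $\mathbb T$. Apply Lemma 5 with $X_i=I$ and
$$\theta=g\mu+D_1\delta_{y_1}+D_2\delta_{y_2},\qquad g\in\Lambda.$$
The $2\times2$ matrix $\big(\omega(y_j)^2/(y_j-x_i)\big)_{i,j=1,2}$ is invertible. So we can choose diagonal $D_1,D_2$ whose joint contribution is $0$ for $i=1$ and is any prescribed diagonal matrix $D$ for $i=2$. This gives
$$\Big[\mu\Big(\frac{g\omega^2}{u-x_1}\Big),\ \mu\Big(\frac{g\omega^2}{u-x_2}\Big)+D\Big]=0\qquad\text{for every diagonal }D.$$
Thus $\mu(g\omega^2/(u-x_1))$ is diagonal for all $g\in\Lambda$. Since $\omega$ has no zero on $\mathbb T$, the measure $\mu$ is diagonal. This proves Step 1.

**Step 2.** Assume statement 1. By Lemma 4 and Step 1, $\mu=\operatorname{diag}(\mu_1,\dots,\mu_m)Y$. Each $\mu_a$ is quasi-definite and so has infinite support.

Suppose $Y_{ab}\neq0$ and $Y_{ac}\ne0$ with $b\ne c$. Put $G=I-\gamma uE_{bb}$. Each $\Delta_N(\mu G)$ is a polynomial in $\gamma$ that is nonzero at $\gamma=0$. So we can choose $\gamma\ne0$ such that $\mu G$ is quasi-definite.

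By Lemma 4, Step 1 applies to $\mu G$. Hence the entries of its $a$-th row are multiples of one scalar measure. In particular $(1-\gamma u)\mu_a$ is proportional to $\mu_a$, which contradicts the infinite support of $\mu_a$.

Each row of the invertible matrix $Y$ therefore has exactly one nonzero entry. Absorbing these entries into the $\mu_a$ gives statement 3. ∎

## 7. Sharpness

Let $\lambda$ be normalized Lebesgue measure on $\mathbb T$.

**The bound $n\ge2$ is needed.** By (1), $\tau=h_0(t)$ is always a matrix τ-function in degree $1$.

**The negative times are needed.** Let $A$ be a non-normal matrix with $\|A\|<1$, and let
$$d\mu=(I-A\bar u)^{-1}(I-AA^*)(I-A^*u)^{-1}d\lambda.$$
This positive measure has $c_k=A^k$ and $c_{-k}=(A^*)^k$ for $k\ge0$, so it is not commutative. If the times $t_k$ with $k<0$ are set to zero, then $P_n(z,t)=z^{n-1}(zI-A)$ for all $n\ge1$. In that case (2) holds with $\tau=\exp\sum_{k>0}t_kA^k$.

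**The finite exceptional set in Theorem 3 is needed.** Let $\varepsilon$ be transcendental and
$$\mu=\begin{pmatrix}(1-u)\lambda&\varepsilon\delta_1\\ \varepsilon\delta_{-1}&(1+u)\lambda\end{pmatrix}.$$
Each $\Delta_n(\mu)$ is an integer polynomial in $\varepsilon$ with constant term $1$, so $\mu$ is quasi-definite. The moments $c_{-1},c_0,c_1,c_2$ span $M_2$, so $\mu$ is not commutative.

Nevertheless, $\mu$ has a matrix τ-function for the total flows in every degree. To see this, note that
$$\mu_t\operatorname{diag}(1+u,\,1-u)=\eta_tI,\qquad \eta=(1-u^2)\lambda.$$
Hence every entry $f$ of $P_n(u,t)$ satisfies $\eta_t(fu^{-j})=0$ for $1\le j\le n-1$. The matrix $(\eta_t(u^{i-j}))_{1\le i,j\le n-1}$ is invertible over $R$, since it is unitriangular at $t=0$. So $f$ is determined linearly by its coefficients of $u^0$ and $u^n$. This gives
$$P_n(z,t)=\alpha(z,t)\,I+\beta(z,t)\,P_n(0,t)$$
with scalar polynomials $\alpha,\beta$. These matrices commute for different $z$, and Theorem 1 applies.

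## 8. A formula valid for every measure

A single quotient is always available if one uses the scalar function $\Delta_n$ and allows non-diagonal Miwa parameters. The product formula of [AM] has a scalar parameter. Part (a) below extends it to matrix parameters; it is the circle counterpart of the degree-one Christoffel formula of [AAGMM]. For coordinate vectors, (8) is the formula for diagonal entries in [AvMV].

**Proposition 9.** Write $P_n(z)=\sum_ja_jz^j$. For $B\in M_m$, let $\mu^B=(I-Bu)\mu$, and denote its quasi-norms by $h_k^B$.

(a) If $B=A^{-1}$ and $\Delta_k(\mu^B)\ne0$ for $k<n$, then
$$\sum_ja_jA^j=\big(Ah^B_{n-1}h_{n-1}^{-1}\big)\cdots\big(Ah^B_0h_0^{-1}\big).$$

(b) For every $B$, we have $\Delta_n(\mu^B)=\Delta_n(\mu)\det\big(\sum_ja_jB^{n-j}\big)$.

(c) For $z\neq0$, and any row $\ell$ and column $v$ with $\ell v=1$,
$$\ell P_n(z)v=z^n\,\frac{\Delta_n\big((I-z^{-1}u\,v\ell)\mu\big)}{\Delta_n(\mu)}.\tag{8}$$

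Taking $v=e_b$, and $\ell=e_b^\top$ or $\ell=e_a^\top+e_b^\top$ with $a\ne b$, recovers every entry of $P_n$.

*Proof.* (a) For $k<n$, let $P_k^B$ be the Szegő polynomial of $\mu^B$. The polynomial $-AP_k^B(u)(I-Bu)$ is monic of degree $k+1$ and is $\mu$-orthogonal to $u^{-j}$ for $0\le j<k$. So it equals $P_{k+1}-XP_k$ for some matrix $X$. Pairing with $u^{-k}$ gives $X=Ah_k^Bh_k^{-1}$.

Substitute $u=A$, with the powers of $A$ placed to the right of the coefficients. The polynomial above vanishes, so $P_{k+1}(A)=XP_k(A)$. Iterating proves (a).

(b) Take determinants in (a). This proves (b) for all small invertible $B$. Both sides are polynomials in the entries of $B$, so it holds for every $B$.

(c) For $B=z^{-1}v\ell$, we have $\sum_ja_jB^{n-j}=I+(z^{-n}P_n(z)-I)v\ell$. Its determinant is $z^{-n}\ell P_n(z)v$. ∎

**Scope.** Theorem 2 settles the solvability of (2) for the hierarchy of [AM] under no hypothesis beyond quasi-definiteness. For the total flows, two questions about non-positive measures are not settled here. One is an explicit description of the admissible atoms. The other is whether the conclusion of Theorem 3 holds for $2\le n\le m^3$ when (D) fails. Theorem 1 remains a necessary and sufficient criterion in both cases.

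## References

[AAGMM] C. Álvarez-Fernández, G. Ariznabarreta, J. C. García-Ardila, M. Mañas, F. Marcellán, *Christoffel transformations for matrix orthogonal polynomials in the real line and the non-Abelian 2D Toda lattice hierarchy*, Int. Math. Res. Not. 2017, no. 5, 1285–1341.

[AFM] C. Álvarez-Fernández, M. Mañas, *Orthogonal Laurent polynomials on the unit circle, extended CMV ordering and 2D Toda type integrable hierarchies*, Adv. Math. 240 (2013), 132–193.

[AGMM] G. Ariznabarreta, J. C. García-Ardila, M. Mañas, F. Marcellán, *Non-Abelian integrable hierarchies: matrix biorthogonal polynomials and perturbations*, J. Phys. A 51 (2018), 205204.

[AM] G. Ariznabarreta, M. Mañas, *Matrix orthogonal Laurent polynomials on the unit circle and Toda type integrable systems*, Adv. Math. 264 (2014), 396–463; arXiv:1312.0150.

[AvMV] M. Adler, P. van Moerbeke, P. Vanhaecke, *Moment matrices and multi-component KP, with applications to random matrix theory*, Comm. Math. Phys. 286 (2009), 1–38.

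[C] M. Cafasso, *Matrix biorthogonal polynomials on the unit circle and non-Abelian Ablowitz–Ladik hierarchy*, J. Phys. A 42 (2009), 365211.

[DM] A. Dimakis, F. Müller-Hoissen, *A new approach to deformation equations of noncommutative KP hierarchies*, arXiv:math-ph/0703067.

[F] H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. 37 (1962), 10–16.

[KR] E. Koelink, P. Román, *Orthogonal vs. non-orthogonal reducibility of matrix-valued measures*, SIGMA 12 (2016), 008.

[R] R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942), 83–89.

[TiZ] J. Tirao, I. Zurrián, *Reducibility of matrix weights*, arXiv:1501.04059.

[TZ] T. Takebe, A. Zabrodin, *Multi-component Toda lattice hierarchy*, arXiv:2412.20122.
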